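\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lie}{\mathcal{L}_{\Gamma}}

\title{Isotropic distributions and the inverse problem\\ for Lagrangians of second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most systems of second order differential equations do not come from a regular first order Lagrangian. We prove that the obstruction disappears once the Lagrangian may contain accelerations. Every smooth system, in any dimension and near any point, is equivalent to the Euler--Lagrange equations of a Lagrangian that is quadratic in the accelerations. No unknowns are added, and each of the two systems is a differential consequence of the other. For a system with nonholonomic constraints, a Lagrangian with this property exists if and only if the number of constraints is even. The construction replaces the Lagrangian fibration of the classical theory by a pair of isotropic distributions. With more derivatives we also obtain, on any bounded region, a Lagrangian whose extremals among all smooth curves are exactly the given solutions. The rolling disk serves as an example.

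\vspace{3mm}
\noindent\textbf{Keywords:} Inverse problem, higher order Lagrangians, isotropic distributions, nonholonomic systems, path geometries

\vspace{3mm}
\noindent\textbf{2020 Mathematics Subject Classification:} 49N45; 70H50; 70F25; 58E30
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a system of second order ordinary differential equations (SODE)
\[
\ddot q^i=\Gamma^i(t,q,\dot q),\qquad i=1,\dots,n .
\]
The inverse problem of the calculus of variations asks whether its solutions are the extremals of an action integral. In the classical version one looks for a regular Lagrangian $L(t,q,\dot q)$, that is, for a non-singular multiplier $(g_{ij})$ with
\[
g_{ij}(\ddot q^j-\Gamma^j)=\frac{d}{dt}\frac{\partial L}{\partial\dot q^i}-\frac{\partial L}{\partial q^i}.
\]
A multiplier always exists locally for $n=1$ \cite{Sonin}. Douglas \cite{Douglas} classified the case $n=2$ and found systems without one, and for every $n\ge2$ a generic system has none \cite{KM}. Many special classes are understood in higher dimension; see \cite{AT,DP} and the recent account in \cite{PMM}.

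Geometrically, a multiplier is an invariant symplectic form for which the velocity spaces are Lagrangian \cite{Crampin,CPT}. Barbero-Li\~n\'an, Farr\'e Puiggal\'i and Mart\'in de Diego \cite{BFM} carried this description over to constrained systems by means of isotropic submanifolds. When their condition holds, the constrained motions are found among the extremals of an unconstrained Lagrangian, as in \cite{Bloch}. That Lagrangian has other extremals as well.

A multiplier is only one way for two systems to have the same solutions. It is enough that each be a differential consequence of the other, and the Lagrangian need not be of first order. Kruglikov and Matveev \cite{KM} pose the question for path geometries in this generality: is there a Lagrangian, of any order, whose extremals are precisely the given curves? Their reduction to first order \cite[Proposition 1]{KM} takes the Euler--Lagrange expressions themselves to be of second order. Example~\ref{ex:linear} below shows that this assumption cannot be dropped. Their genericity theorem concerns first order Lagrangians and is not affected.

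In this paper we answer the general question, with and without constraints.
\begin{itemize}
\item Every smooth SODE is locally equivalent to the Euler--Lagrange equations of a Lagrangian $L(t,q,\dot q,\ddot q)$ in the same unknowns (Theorem~\ref{thm:main}). There is no genericity hypothesis and no restriction on $n$. The order two is optimal. An autonomous system has an autonomous Lagrangian away from its equilibria.
\item A SODE subject to $m$ constraints on the velocities is locally equivalent to an unconstrained Euler--Lagrange system in the same unknowns if and only if $m$ is even. Order two again suffices (Theorem~\ref{thm:parity}).
\item For $n\ge2$, on any bounded region of $\R\times T\R^n$, there is a Lagrangian of order at most $6n-4$ whose extremals are exactly the solutions, with no condition on the higher derivatives of the curves (Theorem~\ref{thm:global}). For even $m$ the solutions are absolute minimizers.
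\end{itemize}
The first two statements are local in a finite jet space, as explained after Definition~\ref{def:var}. The Lagrangians are necessarily singular, so we do not decide when a regular first order Lagrangian exists.

The known variational principles for arbitrary systems change the problem in other ways. Bateman \cite{Bateman} adds adjoint unknowns. The first order formalism \cite{HU} treats the velocities as independent unknowns. Tonti \cite{Tonti} uses nonlocal functionals. Closest to our work are the Lagrangians built from an invariant 2-form in \cite{Hojman,BHL,Khavkine}. They are local and use the original unknowns, but their Euler--Lagrange equations may have extra solutions. The first term of our Lagrangian is of this type. The new step is a correction that removes the extra solutions, together with the proof that such a correction always exists.

The plan is the following. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:higher} defines the equivalence and shows that it can be tested on the linearized equations. In Section~\ref{sec:inverse} we give a geometric criterion in terms of isotropic distributions and prove that it can always be met. Section~\ref{sec:constr} treats the parity obstruction and two nonholonomic examples, and Section~\ref{sec:global} the problem on bounded regions. Section~\ref{sec:concl} lists some open questions. A computation in coordinates is left to Appendix~\ref{app}.

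\section{Geometric preliminaries}\label{sec:prelim}

All objects are smooth, and we work in coordinates $(q^i)$ on an $n$-dimensional configuration space.

\subsection{Second order differential equations}

Let $0\le m\le n$ and $k=n-m$. The indices $a,b$ run from $1$ to $k$, and $\alpha$ from $k+1$ to $n$. As in \cite{BFM}, a SODE with $m$ constraints is a system
\begin{equation}\label{eq:sode}
\ddot q^a=\Gamma^a(t,q^i,\dot q^b),\qquad \dot q^\alpha=\psi^\alpha(t,q^i,\dot q^b).
\end{equation}
The unconstrained case is $m=0$. The phase space $M$ has coordinates $z=(q^i,v^a)$ and dimension $d=2n-m$. We identify \eqref{eq:sode} with the vector field
\[
\Gamma=\frac{\partial}{\partial t}+X,\qquad
X=v^a\frac{\partial}{\partial q^a}+\psi^\alpha\frac{\partial}{\partial q^\alpha}+\Gamma^a\frac{\partial}{\partial v^a},
\]
on $\R\times M$. The vertical distribution $V$ is spanned by the $\partial/\partial v^a$. We write $X'=\partial X/\partial z$ for the Jacobian matrix. For a time-dependent vector field $\zeta$ and a time-dependent 1-form $\mu$ on $M$,
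\[
\Lie\zeta=\Gamma(\zeta)-X'\zeta,\qquad \Lie\mu=\Gamma(\mu)+\mu X',
\]
where $\Gamma$ acts on components.

\subsection{Invariant symplectic forms}

A \emph{symplectic potential} for $\Gamma$ is a 1-form $\Theta$ on $\R\times M$ such that $i_\Gamma d\Theta=0$ and the restriction $\omega$ of $d\Theta$ to each slice $\{t\}\times M$ is non-degenerate. Then $\omega$ is invariant:
\begin{equation}\label{eq:inv}
\Gamma(\omega)(\zeta,\eta)=-\omega(X'\zeta,\eta)-\omega(\zeta,X'\eta).
\end{equation}
For a covector $\nu$ define $\nu^\sharp$ by $\omega(\,\cdot\,,\nu^\sharp)=\nu$. The Poisson tensor $\pi(\mu,\nu)=\mu(\nu^\sharp)$ is skew-symmetric and invariant. The next fact is classical.

\begin{lemma}\label{lem:potential}
Let $\omega^0$ be a non-degenerate 2-form on $T_{z_0}M$. Near $(t_0,z_0)$ there is a symplectic potential with $\omega=\omega^0$ at that point. If $X$ is independent of $t$ and $X(z_0)\ne0$, the coefficients of $\Theta$ can be taken independent of $t$.
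\end{lemma}

\begin{proof}
Let $c^A$ be the first integrals of $\Gamma$ that equal $z^A$ at $t=t_0$, and take $\Theta=\frac12\omega^0_{AB}\,c^A dc^B$.

In the autonomous case choose coordinates on $M$ in which $X$ is constant, and extend $\omega^0$ to a form $\omega$ with constant coefficients. Then $\omega=d\theta$ and $i_X\omega=-dH$ for some $\theta$ and $H$. Take $\Theta=\theta-H\,dt$.
\end{proof}

\subsection{Differential functions}

A \emph{differential function} is a smooth function on an open subset of some space $J^N$ of $N$-jets of curves $q(t)$. We denote the total derivative by $D$ and the Euler--Lagrange expressions of a differential function $L$ by
\[
\cE_i(L)=\sum_{j\ge0}(-D)^j\frac{\partial L}{\partial (D^jq^i)} .
\]
See \cite[Chapters 4 and 5]{Olver}. The residuals of \eqref{eq:sode} are
\[
E^a=\ddot q^a-\Gamma^a,\qquad E^\alpha=\dot q^\alpha-\psi^\alpha .
\]

Fix a point $(t_0,z_0)$, and let $\sigma$ be the infinite jet at $t_0$ of the solution through it. Let $\cA$ be the ring of germs of differential functions at $\sigma$. Two functions have the same germ if they agree near the projection of $\sigma$ in some $J^N$. Let $\cI\subset\cA$ be the ideal generated by all $D^jE^i$, and let $\cJ_L$ be the ideal generated by all $D^j\cE_i(L)$. The ideals $\cI$, $\cI^2$ and $\cJ_L$ are stable under $D$.

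\section{Lagrangian mechanics of higher order}\label{sec:higher}

\begin{defn}\label{def:var}
A differential function $L$ is a \emph{Lagrangian for $\Gamma$} at $(t_0,z_0)$ if $\cJ_L=\cI$.
\end{defn}

This means that there are $n\times n$ matrices $\cP$ and $\cQ$ of operators $\sum_j c_jD^j$ such that
\begin{equation}\label{eq:PQ}
\cE(L)=\cP E,\qquad E=\cQ\,\cE(L)
\end{equation}
on a neighborhood $\cO$ of $\sigma$ in some $J^N$. Hence a curve whose $N$-jet stays in $\cO$ is an extremal of $L$ if and only if it solves \eqref{eq:sode}. All solutions starting near $(t_0,z_0)$ have their jets in $\cO$ for a short time.

Let $\lambda$ and $\ell$ be the linearizations of $E$ and $\cE(L)$ along the solution through $(t_0,z_0)$. They are linear differential operators on a small interval. By \eqref{eq:PQ},
\begin{equation}\label{eq:linPQ}
\ell=\cP\lambda,\qquad \lambda=\cQ\ell ,
\end{equation}
where the coefficients of $\cP$ and $\cQ$ are evaluated on the solution. In first order we recover the classical problem.

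\begin{prop}\label{prop:first}
Let $m=0$. A function $L(t,q,\dot q)$ is a Lagrangian for $\Gamma$ if and only if it is regular and $\Gamma$ is its Euler--Lagrange vector field.
\end{prop}

\begin{proof}
Sufficiency is clear. Suppose $\cJ_L=\cI$, and let $g$ be the Hessian of $L$ in the velocities. The expression $\cE(L)$ is affine in $\ddot q$ and vanishes when $E=0$, so $\cE(L)=-gE$. By \eqref{eq:linPQ}, $\lambda=-\cQ g\lambda$. Since $\lambda$ is onto, $-\cQ g$ is the identity operator. Taking formal adjoints, $-g\cQ^*$ is the identity, so the matrix $g(t_0)$ is onto.
\end{proof}

\begin{ex}\label{ex:linear}
Consider the system
\[
E^1=\ddot x+\dot y=0,\qquad E^2=\ddot y+y=0,
\]
discussed in \cite{HU}. Its Jacobi endomorphism is a multiple of $\mathrm{diag}(0,1)$. The Helmholtz conditions \cite[Section 4]{BFM} give first $g_{12}=0$ and then $g_{11}=0$, so there is no regular first order Lagrangian. Now take
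\[
L=\tfrac12(\dot x-\ddot y)^2+\tfrac12(\dot y^2-y^2).
\]
We find $\cE_x=DE^2-E^1$ and $\cE_y=D\cE_x-E^2$. These relations can be inverted:
\[
E^2=D\cE_x-\cE_y,\qquad E^1=DE^2-\cE_x .
\]
The extremals of $L$ are therefore exactly the solutions of the system.
\end{ex}

Terms that are quadratic in the residuals do not affect Definition~\ref{def:var}. The reason is a differential version of Nakayama's lemma.

\begin{lemma}\label{lem:nak}
Let $\cJ\subset\cI$ be an ideal stable under $D$. If $E^i\in\cJ+\cI^2$ for all $i$, then $\cJ=\cI$.
\end{lemma}

\begin{proof}
For some $p$, each $E^i$ is congruent modulo $\cJ$ to a finite sum of terms $c\,(D^rE^j)(D^sE^l)$ with $c\in\cA$ and $r,s\le p$. Apply $D$ at most $2p$ times. We obtain terms of the same form with $r+s\le4p$, so each of them has a factor of order at most $2p$.

Let $\mathbf e$ be the column of all $D^rE^j$ with $r\le 2p$. We have shown that $\mathbf e\equiv B\mathbf e$ modulo $\cJ$, for a square matrix $B$ with entries in $\cI$. These entries vanish at $\sigma$, so $1-B$ is invertible over $\cA$. Hence all entries of $\mathbf e$ lie in $\cJ$.
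\end{proof}

\section{The inverse problem of the calculus of variations}\label{sec:inverse}

\subsection{A geometric criterion in terms of isotropic distributions}

Let $\Theta$ be a symplectic potential and let $\cW\subset V$ be a time-dependent distribution. We associate with it the codistribution
\[
\cK=\Big\{\mu_a\,dq^a\ \Big|\ \mu_aw^a=0\ \text{ for all } w^a\tfrac{\partial}{\partial v^a}\in\cW\Big\}.
\]
Suppose that $\cW$ is isotropic for $\omega$ and that $\cK$ is isotropic for $\pi$. Then the expressions
\[
h(w,w')=\omega(w,\Lie w'),\qquad h^*(\mu,\mu')=\pi(\mu,\Lie\mu'),
\]
for sections of $\cW$ and of $\cK$ respectively, are tensorial. They are also symmetric, as we see by applying $\Gamma$ to $\omega(w,w')=0$ and $\pi(\mu,\mu')=0$.

If $h$ is non-degenerate, each $\zeta\in TM$ determines a vector $w(\zeta)\in\cW$ by
\begin{equation}\label{eq:w}
h(w',w(\zeta))=-\omega(w',\zeta)\qquad\text{for all } w'\in\cW .
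\end{equation}
We then have a symmetric bilinear form
\[
K(\zeta,\eta)=-h(w(\zeta),w(\eta))=\omega(w(\zeta),\eta).
\]
Finally, we regard $z=(q^i,\dot q^a)$ as a differential function and put
\[
e=Dz-X=E^\alpha\frac{\partial}{\partial q^\alpha}+E^a\frac{\partial}{\partial v^a}.
\]

\begin{thm}\label{thm:crit}
Assume that
\begin{enumerate}
\item\label{c1} $\cW$ is isotropic for $\omega$,
\item\label{c2} $\cK$ is isotropic for $\pi$,
\item\label{c3} $h$ and $h^*$ are non-degenerate.
\end{enumerate}
Then
\begin{equation}\label{eq:L}
L=\Theta\Big(\frac{\partial}{\partial t}+Dz\Big)+\frac12K(e,e)
\end{equation}
is a Lagrangian for $\Gamma$ at every point where these data are defined.
\end{thm}

\begin{proof}
For vectors and covectors with components in $\cA$, write $\nabla\zeta=D\zeta-X'\zeta$ and $\nabla\mu=D\mu+\mu X'$. For a function $F(t,z)$ we have $DF=\Gamma(F)+e(F)$. So if $c\in\cI$ and $s$ is a time-dependent vector field or 1-form on $M$, then
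\begin{equation}\label{eq:leib}
\nabla(cs)\equiv (Dc)\,s+c\,\Lie s \pmod{\cI^2}.
\end{equation}
Put
\[
w=w(e),\qquad Y=e+\nabla w .
\]
Both have components in $\cI$.

\emph{The Euler--Lagrange expressions.} A compactly supported variation $\xi$ of $q$ induces $\delta z=(\xi^i,D\xi^a)$ and $\delta e=\nabla\delta z$. The first term of \eqref{eq:L} contributes
\[
\int d\Theta(\delta z,\Gamma+e)\,dt=\int\omega(\delta z,e)\,dt
\]
to the variation of the action. The variation of the second term is $\omega(w,\nabla\delta z)$ plus a linear form in $\delta z$ with coefficients in $\cI^2$. By \eqref{eq:inv},
\[
D\,\omega(w,\delta z)=\omega(\nabla w,\delta z)+\omega(w,\nabla\delta z)+e(\omega)(w,\delta z),
\]
and the last term also has coefficients in $\cI^2$. After integrating by parts we get
\[
\delta\int L\,dt=\int\rho(\delta z)\,dt,\qquad \rho\equiv\omega(\,\cdot\,,Y)\pmod{\cI^2}.
\]
Write $\rho=\rho_i\,dq^i+\mu_a\,dv^a$ and set $\mu=\mu_a\,dq^a$. Then $\cE_a(L)=\rho_a-D\mu_a$ and $\cE_\alpha(L)=\rho_\alpha$. In particular $\cJ_L\subset\cI$. Since
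\begin{equation}\label{eq:nablamu}
\nabla\mu=(D\mu_a)\,dq^a+\mu_a\,dv^a,
\end{equation}
we have $\rho-\nabla\mu=\cE_i(L)\,dq^i$.

From here on, $\equiv$ means congruence modulo the ideal $\cJ_L+\cI^2$, which is stable under $D$. We have proved that
\begin{equation}\label{eq:key}
\omega(\,\cdot\,,Y)\equiv\nabla\mu .
\end{equation}
By Lemma~\ref{lem:nak} it remains to show that $e\equiv0$.

\emph{First step: $\mu$ lies in $\cK$.} Let $w'$ be a section of $\cW$. Expand $w$ in a frame of $\cW$. Then \eqref{eq:leib}, condition \ref{c1} and \eqref{eq:w} give
\[
\omega(w',Y)\equiv\omega(w',e)+h(w',w)=0 .
\]
By \eqref{eq:key} and \eqref{eq:nablamu}, $\mu_aw'^a\equiv0$. Therefore $\mu\equiv b_l\nu^l$, where $(\nu^l)$ is a frame of $\cK$ and $b_l\in\cI$.

\emph{Second step: $\mu$ vanishes.} The vector $e$ has no $q^a$-components, and those of $\nabla w$ are $-w^a$. Thus
\begin{equation}\label{eq:Ya}
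dq^a(Y)=-w^a ,
\end{equation}
and so $\nu^j(Y)=0$ for all $j$. On the other hand $Y\equiv(\nabla\mu)^\sharp$ by \eqref{eq:key}. Using \eqref{eq:leib} and condition \ref{c2},
\[
0=\nu^j(Y)\equiv\pi(\nu^j,\nabla\mu)\equiv b_l\,h^*(\nu^j,\nu^l).
\]
As $h^*$ is non-degenerate, $b_l\equiv0$ and $\mu\equiv0$.

\emph{Third step: $e$ vanishes.} Now \eqref{eq:key} gives $Y\equiv0$, and \eqref{eq:Ya} gives $w\equiv0$. Hence $e=Y-\nabla w\equiv0$.
\end{proof}

\begin{remark}
Take $m=0$ and $\cW=V$. Then $\cK=0$, the term $K(e,e)$ vanishes, and $-h$ is the multiplier. This is the criterion of \cite{Crampin,CPT}, and it is overdetermined because $V$ is prescribed. If instead $\cW$ has about half the rank of $V$, conditions \ref{c1} and \ref{c2} become algebraic equations for $\cW$, with more unknowns than equations. No integrability of $\cW$ is required.
\end{remark}

\subsection{Existence of a second order Lagrangian}

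We solve these equations near a model. Let $\Gamma_0=\partial/\partial t+v^a\,\partial/\partial q^a$ be the free system, and let $X_0'$ be its constant Jacobian matrix. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:model}
Let $m$ be even. There are a $\Gamma_0$-invariant symplectic form $\omega^0$ with constant coefficients, and a smooth map $\omega\mapsto\cW(\omega)$ from the skew matrices near $\omega^0$ to the subspaces of $V$, with these properties. The subspace $\cW(\omega)$ satisfies conditions \ref{c1} and \ref{c2} for $\omega$. For $\Gamma_0$, $\omega^0$ and the constant distribution $\cW(\omega^0)$, the forms $h$ and $h^*$ are non-degenerate.
\end{lemma}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a SODE without constraints, or with an even number of constraints. At every point $(t_0,z_0)$ it has a Lagrangian $L(t,q,\dot q,\ddot q)$ that is a polynomial of degree at most two in the accelerations. If $\Gamma$ is autonomous and $z_0$ is not an equilibrium, $L$ can be chosen independent of $t$.
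\end{thm}

\begin{proof}
The statement is invariant under linear changes of the $q^i$ and affine changes of $t$. Subtracting constant combinations of the $q^a$ from the $q^\alpha$, we arrange that $\partial\psi^\alpha/\partial v^a=0$ at the given point.

Next put $t=t_0+\varepsilon\tau$ and use $\tau$ as time. The right-hand sides of \eqref{eq:sode} become
\[
\varepsilon^2\,\Gamma^a(t,q,v/\varepsilon),\qquad \varepsilon\,\psi^\alpha(t,q,v/\varepsilon).
\]
At the given point the Jacobian matrix of the new system is
\[
X'=X_0'+O(\varepsilon).
\]

By Lemma~\ref{lem:potential}, choose a symplectic potential for this system with $\omega=\omega^0$ at the point. Nearby, define $\cW=\cW(\omega(\tau,z))$. Conditions \ref{c1} and \ref{c2} of Theorem~\ref{thm:crit} hold on a whole neighborhood.

It remains to check \ref{c3}, and it is enough to do so at the point. Choose frames of $\cW(\omega)$ and of the corresponding $\cK$ as fixed smooth functions of the matrix $\omega$. Since $\omega^0$ is invariant under $\Gamma_0$, equation \eqref{eq:inv} gives $\Gamma(\omega)=O(\varepsilon)$ at the point. By the chain rule, the derivatives along $\Gamma$ of the components of both frames are $O(\varepsilon)$ there. Hence $h$ and $h^*$ differ by $O(\varepsilon)$ from the forms of the free model. They are non-degenerate for small $\varepsilon$.

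Theorem~\ref{thm:crit} now applies, and \eqref{eq:L} has the stated form. In the autonomous case the coefficients of $\Theta$ do not depend on time, so neither do $\cW$ and $L$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:first} and Example~\ref{ex:linear}, the order cannot be lowered. The Hessian of $L$ in the accelerations is necessarily singular, since otherwise the extremals would depend on $4n$ constants.
\end{remark}

\begin{remark}
The integral of $L\,dt$ is a functional on unparametrized curves in $(t,q)$-space that are transverse to the slices $t=\mathrm{const}$. Every path geometry is given by a SODE near any point and direction. So every path geometry is locally variational with a Lagrangian of second order, although almost none is with a Lagrangian of first order \cite{KM}.
\end{remark}

\section{The inverse problem for constrained systems}\label{sec:constr}

The parity hypothesis of Theorem~\ref{thm:main} cannot be removed, even by raising the order.

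\begin{thm}\label{thm:parity}
For a SODE with $m$ constraints and any point $(t_0,z_0)$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has a Lagrangian of some order at $(t_0,z_0)$;
\item $\Gamma$ has a Lagrangian of order at most two at $(t_0,z_0)$;
\item $m$ is even.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} shows that (iii) implies (ii), and (ii) implies (i). Assume (i), and consider the operators in \eqref{eq:linPQ} on a small open interval $I$. They have the same kernel $S$, of dimension $2n-m$. An element of $S$ that vanishes on an open subinterval is zero. The Jacobi operator $\ell$ is formally self-adjoint, so
\begin{equation}\label{eq:adj}
\lambda^*=\ell\,\cQ^* .
\end{equation}
We show that the Lagrange--Green form of $\ell$ is a symplectic form on $S$.

Let $\chi$ be a smooth function that equals $0$ near the left end of $I$ and $1$ near the right end. For $\xi\in S$ the function $\ell(\chi\xi)$ has compact support. Define
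\[
\Omega(\xi,\eta)=\int_I\eta\cdot\ell(\chi\xi)\,dt,\qquad \xi,\eta\in S .
\]
Split $\eta=\chi\eta+(1-\chi)\eta$, integrate the second part by parts, and use $\ell((1-\chi)\eta)=-\ell(\chi\eta)$. This gives
\[
\Omega(\xi,\eta)=\int_I\big(\chi\eta\cdot\ell(\chi\xi)-\chi\xi\cdot\ell(\chi\eta)\big)\,dt,
\]
so $\Omega$ is skew-symmetric.

Suppose that $\Omega(\xi,\cdot)=0$. Then $\rho=\ell(\chi\xi)$ is orthogonal to $S$. The operator $\lambda$ is in normal form. By variation of constants there is a smooth matrix $G(t,s)$ on $I\times I$, whose columns belong to $S$ as functions of $t$, such that
\[
\zeta(t)=\int_{s<t}G(t,s)\,(\lambda\zeta)(s)\,ds
\]
for every compactly supported $\zeta$. Put
\[
\beta(s)=\int_{t>s}G(t,s)^{T}\rho(t)\,dt .
\]
This smooth function vanishes to the right of the support of $\rho$. It also vanishes to the left, because $\rho$ is orthogonal to $S$. Moreover $\int\rho\cdot\zeta=\int\beta\cdot\lambda\zeta$ for all compactly supported $\zeta$, so $\rho=\lambda^*\beta$.

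By \eqref{eq:adj}, $\chi\xi-\cQ^*\beta$ belongs to $S$. It vanishes near the left end of $I$, hence everywhere. Near the right end it equals $\xi$, so $\xi=0$. Thus $\Omega$ is non-degenerate and $2n-m$ is even.
\end{proof}

\begin{remark}
If $m$ is odd, one additional unknown $s$ with the equation $\dot s=0$ restores the parity.
\end{remark}

\begin{remark}
The form $\Omega$ does not depend on $\chi$. For an autonomous Lagrangian at an equilibrium, $\ell$ has constant coefficients, so $\Omega$ is invariant under the linearized flow and $\operatorname{tr}X'=0$. Hence $\ddot q=-\dot q-q$ has no autonomous Lagrangian at the origin. Equilibria must therefore be excluded in the last part of Theorem~\ref{thm:main}.
\end{remark}

\begin{ex}[Vertical rolling disk]
The nonholonomic equations are
\[
\ddot\theta=0,\qquad\ddot\varphi=0,\qquad\dot x=\dot\theta\cos\varphi,\qquad\dot y=\dot\theta\sin\varphi,
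\]
so $m=2$. For $\dot\varphi\neq0$ put
\[
x_c=x-\frac{\dot\theta}{\dot\varphi}\sin\varphi,\qquad
y_c=y+\frac{\dot\theta}{\dot\varphi}\cos\varphi,\qquad
L=\frac12(\dot\theta^2+\dot\varphi^2)+x_c\,Dy_c .
\]
Varying $x$ and $y$ gives $Dy_c=Dx_c=0$. Along such curves the first variation of $\int x_c\,Dy_c\,dt$ vanishes, so varying $\theta$ and $\varphi$ gives $\ddot\theta=\ddot\varphi=0$. Then $Dx_c=Dy_c=0$ are the rolling constraints.

Thus the extremals with $\dot\varphi\ne0$ are exactly the nonholonomic motions with $\dot\varphi\ne0$. They depend on six constants. The regular Lagrangians found for this system in \cite{BFM} have eight-parameter families of extremals, from which the motions are selected by their initial conditions.
\end{ex}

\begin{ex}[Nonholonomic particle]
The free particle in $\R^3$ with the constraint $\dot z=-x\dot y$ is the restriction of an Euler--Lagrange system \cite{Bloch,BFM}. Here $m=1$. By Theorem~\ref{thm:parity}, it has no Lagrangian of any order in the unknowns $x,y,z$ in the sense of Definition~\ref{def:var}.
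\end{ex}

\section{The inverse problem on bounded regions}\label{sec:global}

Definition~\ref{def:var} says nothing about curves whose higher derivatives are far from those of a solution. We now remove this restriction, and also the restriction to small neighborhoods, by using more derivatives.

\begin{thm}\label{thm:global}
Let $n\ge2$, and let $\mathcal U$ be an open set with compact closure in the domain of \eqref{eq:sode} in $\R\times\R^n\times\R^k$. There is a smooth function $L$ on all of $J^{6n-4}$ such that a smooth curve with $(t,q^i,\dot q^a)\in\mathcal U$ is an extremal of $L$ if and only if it solves \eqref{eq:sode}.

If $m$ is even, $L$ is a Lagrangian for $\Gamma$ at every point of $\mathcal U$. In that case each solution in $\mathcal U$ over a compact interval is the unique minimizer of the action among the smooth curves that agree with it near the endpoints.
\end{thm}

Multiplying by a cut-off function, we assume in this section that $\Gamma^a$ and $\psi^\alpha$ are defined everywhere and have compact support. We first recover the state from the derivatives of one function. This is the observability problem of control theory \cite{GK}; in our setting an explicit function does the job.

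\begin{lemma}\label{lem:obs}
Put $N=4n-3$ and $y=\sum_{i=1}^n\cos\big((i-1)\kappa t\big)\,q^i$. For large $\kappa$, the map
\[
\R\times M\longrightarrow\R^{N+2},\qquad (t,z)\longmapsto(t,y,\Gamma y,\dots,\Gamma^Ny)
\]
is a closed embedding. Here $\Gamma^j$ denotes the $j$-th power of the vector field $\Gamma$.
\end{lemma}

\begin{proof}
Let $a(\tau)=(1,\cos\tau,\dots,\cos(n-1)\tau)$. For $q,p\in\R^n$ the function $\phi(s)=a(\tau+s)\cdot(q+sp)$ satisfies
\[
\partial_s^2\prod_{j=1}^{n-1}(\partial_s^2+j^2)^2\,\phi=0,
\]
an equation of order $N+1$. It vanishes identically only if $q=p=0$. So the linear map
\[
\Lambda_\tau(q,p)=\big(\phi^{(j)}(0)\big)_{0\le j\le N}
=\big(a^{(j)}(\tau)\cdot q+j\,a^{(j-1)}(\tau)\cdot p\big)_{0\le j\le N}
\]
is injective. By periodicity, $|\Lambda_\tau(q,p)|\ge c\,|(q,p)|$ with $c>0$ independent of $\tau$.

For $j\ge2$ the functions $\Gamma^jq$ have compact support. By the Leibniz rule, for $\kappa\ge1$,
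\[
F_t(z):=(\kappa^{-j}\Gamma^jy)_{0\le j\le N}=\Lambda_{\kappa t}(q,\kappa^{-1}\Gamma q)+\kappa^{-2}R_t(z),
\]
where $R_t$ has a Lipschitz constant $C$ independent of $t$ and $\kappa$. The $v^a$ are among the components of $\Gamma q$, so
\[
|F_t(z)-F_t(z')|\ge(c\kappa^{-1}-C\kappa^{-2})\,|z-z'| .
\]
For $\kappa>\max(1,C/c)$ the map in the statement is therefore a proper injective immersion.
\end{proof}

An \emph{elementary substitution} adds to one unknown a globally defined differential function of $t$ and the other unknowns. Its inverse subtracts the same function. The next proof follows the argument by which embeddings of affine varieties are compared through triangular automorphisms \cite{Kaliman,Srinivas}.

\begin{prop}\label{prop:trivial}
Let $n\ge2$. A composition $T$ of elementary substitutions takes $q$ to new unknowns $(U,W_1,\dots,W_{n-1})$ in which the solutions of \eqref{eq:sode} are exactly those of
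\begin{equation}\label{eq:trivial}
D^dU=0,\qquad W_1=\dots=W_{n-1}=0 .
\end{equation}
As differential functions of $q$, $U$ has order at most $N$ and the $W_j$ have order at most $N+d-1$.
\end{prop}

\begin{proof}
The flow of $\Gamma$ is complete. Let $c_0,\dots,c_{d-1}$ be the first integrals given by the coordinates of $z$ at time $0$, and put $u=\sum_jc_jt^j/j!$. Then $\Gamma^du=0$, and $(t,u,\Gamma u,\dots,\Gamma^{d-1}u)$ are global coordinates on $\R\times M$.

First replace $q^1$ by the function $y$ of Lemma~\ref{lem:obs}. Smooth functions on a closed submanifold extend, so
\[
u-q^2=\Phi(t,y,\Gamma y,\dots,\Gamma^Ny)
\]
for a smooth function $\Phi$ on $\R^{N+2}$. Next replace $q^2$ by
\[
U=q^2+\Phi(t,y,Dy,\dots,D^Ny).
\]
Along solutions $U=u$.

On $\R\times M$, each of the remaining unknowns $y,q^3,\dots,q^n$ is a smooth function of $(t,u,\dots,\Gamma^{d-1}u)$. Subtract from each the same function of $(t,U,\dots,D^{d-1}U)$, and call the results $W_1,\dots,W_{n-1}$.

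Every solution of \eqref{eq:sode} is taken to a solution of \eqref{eq:trivial}. Every solution of \eqref{eq:trivial} arises in this way, because the $c_j$ are arbitrary. Since $T$ is a bijection on the smooth curves over any interval, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The linearization $T'$ is a differential operator with a differential inverse. The Euler--Lagrange expressions in the unknowns $q$ are obtained from those in the unknowns $(U,W)$ by applying $(T')^*$. So both sets of expressions have the same solutions and generate the same differential ideal.

If $m$ is even, then $d$ is even, and we take
\[
L=\tfrac12(D^{d/2}U)^2+\tfrac12|W|^2 .
\]
Its Euler--Lagrange equations are \eqref{eq:trivial}. The functions $t$, $z$ and $D^jE^i$ are coordinates on the jet spaces. By Hadamard's lemma, $\cI$ consists of the differential functions that vanish on all solutions. The same holds for the ideal of \eqref{eq:trivial}, so $\cJ_L=\cI$. If a solution is varied with compact support, the action increases by
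\[
\frac12\int\big((D^{d/2}\delta U)^2+|\delta W|^2\big)\,dt,
\]
which is positive unless the variation is zero.

If $m$ is odd, we take
\[
L=W_1\big((D^dU)^2+|W|^2\big).
\]
It vanishes to third order on the solutions of \eqref{eq:trivial}, so these are extremals. Conversely, the Euler--Lagrange equation of $W_1$ is
\[
(D^dU)^2+|W|^2+2W_1^2=0,
\]
which implies \eqref{eq:trivial}.

The order of $L$ is at most $N+d-1$ in the even case and $N+d$ in the odd case. Both numbers are at most $6n-4$.
\end{proof}

\begin{remark}
There is no conflict with Theorem~\ref{thm:parity}. For odd $m$ the last Lagrangian has the right extremals, but its second variation vanishes along them, so $\cJ_L\neq\cI$.
\end{remark}

\section{Conclusions and future developments}\label{sec:concl}

The obstructions of Helmholtz and Douglas belong to Lagrangians of first order. If one more derivative is allowed, the only local obstruction to a variational principle in the original unknowns is the parity of the dimension of the solution space. Unconstrained second order systems always have the right parity, and nonholonomic systems have it when the number of constraints is even. The classification of the systems with a regular first order Lagrangian is a separate problem, as is the inverse problem for the Lagrange--d'Alembert principle \cite{PMM}.

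We leave three questions open.
\begin{itemize}
\item Can the Lagrangian of second order always be chosen with no extra extremals, however large their higher derivatives? This holds in Example~\ref{ex:linear} and for the rolling disk. In general our proof of that property uses order $6n-4$.
\item Does every autonomous SODE that admits a global hamiltonization have a global autonomous Lagrangian of some order? Theorem~\ref{thm:crit} reduces the question, in order two, to finding a suitable distribution $\cW$.
\item The proof of Lemma~\ref{lem:nak} also works with several independent variables. It would be useful to have an analogue of Theorem~\ref{thm:crit} for the presymplectic currents of \cite{Khavkine}.
\end{itemize}

\appendix
\section{Appendix}\label{app}

We prove Lemma~\ref{lem:model}. Put $r=\lfloor k/2\rfloor$ and $s=k-r$, so that $s=r$ or $s=r+1$. Rename the $q^a$ as $x_1,\dots,x_r,y_1,\dots,y_s$, and the $v^a$ as $\dot x_i,\dot y_j$. Set
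\[
\tilde y_j=y_j+j\,\dot x_j\quad(j\le r),\qquad \tilde y_{r+1}=y_{r+1}\quad\text{if } s=r+1 .
\]
Since $m$ is even, there is a constant symplectic form $\omega'$ in the variables $q^\alpha$. Define
\[
\omega^0=\sum_{i=1}^r d\dot x_i\wedge dx_i+\sum_{j=1}^s d\dot y_j\wedge d\tilde y_j+\omega' .
\]
This form is symplectic, and it is invariant under $\Gamma_0$ because $\Gamma_0x_i=\dot x_i$ and $\Gamma_0\tilde y_j=\dot y_j$. Its restriction to $V$ is $\sum_{i\le r}i\,d\dot y_i\wedge d\dot x_i$. Its Poisson tensor satisfies
\[
\pi^0(dx_i,d\dot x_l)=\delta_{il},\qquad
\pi^0(dx_i,dy_j)=-i\,\delta_{ij},\qquad
\pi^0(dx_i,dx_l)=\pi^0(dy_j,dy_l)=0 .
\]

Let $A$ be an $r\times s$ matrix with $A_{ii}=0$ for all $i$. Consider the subspace $\cW_A\subset V$ and its associated $\cK_A$, with bases
\[
w_j=\frac{\partial}{\partial\dot y_j}+\sum_iA_{ij}\frac{\partial}{\partial\dot x_i},
\qquad
\nu^i=dx_i-\sum_jA_{ij}\,dy_j .
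\]
For a non-degenerate skew matrix $\omega$ with Poisson tensor $\pi$, the two isotropy conditions are
\begin{equation}\label{eq:system}
\omega(w_j,w_l)=0\quad(j<l\le s),\qquad \pi(\nu^i,\nu^l)=0\quad(i<l\le r).
\end{equation}
These are $\binom s2+\binom r2=r(s-1)$ equations for the $r(s-1)$ entries of $A$.

For $\omega=\omega^0$ the left-hand sides are linear in $A$. For $i<l\le r$ they are
\[
\omega^0(w_i,w_l)=i\,A_{il}-l\,A_{li},\qquad
\pi^0(\nu^i,\nu^l)=i\,A_{li}-l\,A_{il}.
\]
As a system in $(A_{il},A_{li})$, this pair has determinant $i^2-l^2\neq0$. If $s=r+1$, the remaining left-hand sides are $\omega^0(w_i,w_{r+1})=i\,A_{i,r+1}$. So the linear system is invertible.

By the implicit function theorem, \eqref{eq:system} has a smooth solution $A(\omega)$ for $\omega$ near $\omega^0$, with $A(\omega^0)=0$. We set $\cW(\omega)=\cW_{A(\omega)}$.

Finally, for $\Gamma_0$ and $A=0$ we have $\mathcal L_{\Gamma_0}w_l=-\partial/\partial y_l$ and $\mathcal L_{\Gamma_0}\nu^l=d\dot x_l$. Hence
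\[
h(w_j,w_l)=-\delta_{jl},\qquad h^*(\nu^i,\nu^l)=\delta_{il},
\]
and both forms are non-degenerate. \qed

\end{document}
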